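\documentclass[preprint,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Ob}{\overline{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Occupation Times Across the Ergodicity Breaking Transition of a Deterministic Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The onset of weak ergodicity breaking is studied for the Geisel--Thomae map on a ring, with nonlinearity exponent $z>3/2$.
We prove that the distribution of a time average at finite time $t$ is given by an explicit function of two parameters. The error is a power of $1/t$, uniformly across the transition at $z=2$, and the power is optimal for $z\ge2$.
At $z=2$, and in a window $|z-2|\sim1/\ln t$, occupation fractions have Cauchy fluctuations of size $1/\ln t$.
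For $z>2$ we obtain the rate of convergence to Lamperti's law.
Sojourn times are not assumed to be independent.
\end{abstract}

\maketitle

\section{Introduction}

A deterministic system may visit every part of its phase space and still fail to have reproducible time averages. This situation, named weak ergodicity breaking by Bouchaud \cite{Bouchaud}, calls for a statistical mechanics in which time averages are random variables. Bel and Barkai \cite{BB} found it in the intermittent map of Geisel and Thomae \cite{GT}, which is governed by the exponent $z$ of the nonlinearity at its fixed points. On a ring of $L$ cells, and for $z>2$, they obtained for the fraction $x=t^m/t$ of time spent in $m$ cells the density of Lamperti \cite{Lamperti},
\begin{equation}
\frac{\sin\pi\alpha}{\pi}\,
\frac{R\,x^{\alpha-1}(1-x)^{\alpha-1}}{R^2(1-x)^{2\alpha}+x^{2\alpha}+2R\,x^\alpha(1-x)^\alpha\cos\pi\alpha},
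\qquad \alpha=\frac1{z-1},\quad R=\frac m{L-m}.
\label{lamperti}
\end{equation}
For $z<2$ the limit is a delta function at $m/L$. Their derivation treats sojourn times as uncorrelated and is checked by simulation. They noted slow convergence and logarithmic corrections at $z=2$, and left this point open.

The limit $t\to\infty$ at fixed $z$ is by now well understood. Equation (\ref{lamperti}) is a theorem for large classes of maps with two indifferent fixed points \cite{Thaler,TZ}. It has been extended to many fixed points \cite{SY,CMT}, to a functional limit theorem \cite{Sera} and, for random walks, to general observables \cite{RB}. For $1<\alpha<2$ the fluctuations about the ergodic value are L\'evy stable, both in renewal models \cite{GL,SB} and in intermittent maps \cite{Gouezel}. At $\alpha=1$ the known limit of the occupation fractions is a point mass \cite{SY,CMT}, and their almost sure limit points were determined very recently \cite{CS}. Other quantities are better understood: the number of renewals has $1$-stable fluctuations at $\alpha=1$ \cite{FT}, the diffusion coefficient has logarithmic corrections near $z=2$ \cite{Korabel}, and rates are known in the arcsine law for the time of the last visit \cite{MT}. For the occupation times of such maps we know of no error bound for Eq.~(\ref{lamperti}), no fluctuation law at $z=2$, and no result that is uniform in $z$ near $2$.

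What, then, is the distribution of a time average at a finite time, when the map may lie on either side of the transition? We show that a single family of functions answers this question, with an error that is a power of $1/t$ [Eq.~(\ref{main})]. Time enters through one parameter $\Lambda$. Lamperti's law is a member of the family, the stable laws are limits of it, and at $z=2$ it yields a Cauchy law together with all logarithmic corrections. The proof uses the operator renewal method \cite{Sarig,MT}, with two Laplace variables and with estimates that are uniform in $z$.

\section{The Map and Its Escape Times}

The dynamics is
\begin{equation}
x_{t+1}=x_t+F(x_t),\qquad F(x)=(2x)^z\quad\mbox{for }0\le x\le 1/2,
\end{equation}
where $F$ is odd and has period $1$ (its values at half-integers play no role). It acts on a ring of $L\ge2$ cells $j+Y$, with $Y=[-1/2,1/2]$ and $j\in\mathbb Z/L\mathbb Z$. Positions in a cell are measured from the fixed point at its center. The initial point has a probability density $f$ that is Lipschitz in each cell; a uniform start in one cell is an example.

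Throughout, $z$ ranges over a compact set $J$ contained either in $(3/2,3)$ or in $[3,\infty)$, and
\[
\alpha=\frac1{z-1},\qquad \beta=\min(\alpha,1),\qquad \kappa=\min\Big(\alpha,\frac2\alpha-1\Big).
\]
Positive constants $c,C$ may depend on $J$, $L$, $f$ and the observable, but not on $z\in J$ or on the time $t$, which is taken large. We write $X\lesssim X_1$ for $|X|\le C(\ln t)^CX_1$, with norms for operators.

\emph{Branches.} The function $M(x)=x+(2x)^z$ maps $[0,1/2]$ onto $[0,3/2]$. Put $a_n=M^{-n}(1/2)$, and $h_n(x)=M^{-n}(1+x)$ for $x\in Y$ and $n\ge1$. Then $h_n(Y)=[a_n,a_{n-1}]$. A particle at $h_n(x)$ has escape time $\tau=n$ and is injected at $x$ in the next cell to the right. A particle at $-h_n(-x)$ does the same to the left.

The numbers $y_n=a_n^{-1/\alpha}$ obey $y_{n-1}=y_n(1+2^z/y_n)^{-1/\alpha}$. Their increments lie between two positive constants and equal $2^z/\alpha+O(1/y_n)$. Hence
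\begin{equation}
a_n=\Big(\frac{\alpha}{2^zn}\Big)^{\alpha}\Big[1+O\Big(\frac{\ln(n+1)}n\Big)\Big],\qquad
a_{n-1}-a_n=\frac{\alpha a_n}{n}\Big[1+O\Big(\frac{\ln(n+1)}n\Big)\Big].
\label{an}
\end{equation}
We have $h_n'=\prod_{l=1}^n1/M'(h_l)$, where $M'\ge1$ is increasing. So $h_n'\le1/M'(a_1)\le\theta<1$. The variation of $\ln h_n'$ over $Y$ is at most $\sum_l[\ln M'(a_{l-1})-\ln M'(a_l)]\le\ln M'(1/2)$. It follows that
\begin{equation}
h_n'\le C(a_{n-1}-a_n)\le Cn^{-1-\alpha},\qquad
\frac{|h_n''|}{h_n'}\le\sum_lM''(h_l)h_l'\le C\sum_la_l^{2z-2}\le C .
\label{dist}
\end{equation}
A composition $h$ of $l$ right or left branches therefore has $h'\le\theta^l$ and $|h''|\le Ch'$. The images of these compositions tile $Y$, so $\sum_hh'\le C$. By the Arzel\`a--Ascoli theorem the Ces\`aro averages in $l$ of $\sum_hh'$ have a limit point $\eta$. It is a stationary probability density for the injection points. It is even, and it satisfies $c\le\eta\le C$ and $\mathrm{Lip}\,\eta\le C$.

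\emph{Transfer operators.} We work with $L$-tuples $g=(g_j)$ of complex Lipschitz functions on $Y$, with norm $\|g\|=\|g\|_\infty+\max_j\mathrm{Lip}\,g_j$. Escape from cell $j$ after $n$ steps is described by
\[
(\cR_{j,n}g)_{j'}(x)=\delta_{j',j+1}\,h_n'(x)\,g_j(h_n(x))+\delta_{j',j-1}\,h_n'(-x)\,g_j(-h_n(-x)),
\]
and Eq.~(\ref{dist}) gives $\|\cR_{j,n}\|\le Cn^{-1-\alpha}$. For $\bs=(s_1,\dots,s_L)$ with $\re s_j\ge0$ let
\[
\cR(\bs)=\sum_{j,n}e^{-ns_j}\cR_{j,n},\quad \cR=\cR(0),\quad
\cI g=\sum_j\int_Yg_j,\quad \rho_j=\eta/L,\quad \Pi g=(\cI g)\rho .
\]
Then $\cI\cR=\cI$ and $\cR\rho=\rho$. The bounds on compositions give
\begin{equation}
\|\cR(\bs)^lg\|\le C\theta^l\|g\|+C\|g\|_\infty .
\label{LY}
\end{equation}
We claim that, for each $r_1>0$,
\begin{equation}
\|(1-\cR+\Pi)^{-1}\|\le C,\qquad \|(1-\cR(\bs))^{-1}\|\le C(r_1).
\label{res}
\end{equation}
The second bound is for $s_j$ with a common real part in $[0,1]$ and with $\im s_1$ at distance at least $r_1$ from $2\pi\mathbb Z$.

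The argument is of a standard type \cite{AD}. First let $\cR(\bs)g=g\ne0$ with $\re s_j=0$, and put $\hat g=g/\rho$. The value of $\hat g$ at a point is a convex combination, with positive weights, of the values $e^{-ns_j}\hat g_j$ at its preimages. Thus $|\hat g|$ is maximal at all iterated preimages of a point where it is maximal. These are dense in every cell, so $|\hat g|$ is constant, and $\hat g_{j+1}(x)=e^{-ns_j}\hat g_j(h_n(x))$ for all $j,n,x$. Letting $n\to\infty$ shows that $e^{-s_j}=1$ for all $j$ and that $\hat g$ is constant. If the common real part is positive there is no such $g$, since $\cR(\bs)$ contracts the $L^1$ norm.

By Hennion's theorem \cite{Hennion}, Eq.~(\ref{LY}) bounds the essential spectral radius of $\cR(\bs)$ by $\theta$. The operators to be inverted in Eq.~(\ref{res}) are thus Fredholm of index zero, and it suffices to bound them from below. If the second bound failed, there would be convergent sequences of $z$ and $\bs$, and unit vectors $g^{(n)}$, with $(1-\cR(\bs))g^{(n)}\to0$. Equation (\ref{LY}) with a large fixed $l$ gives $\|g^{(n)}\|_\infty\ge c$. A subsequence then converges uniformly to a Lipschitz $g\ne0$. Since the branches and their derivatives are continuous in $z$, this $g$ solves $\cR(\bs)g=g$ for the limiting parameters, which we have excluded. For the first bound, applying $\cI$ to $(1-\cR+\Pi)g^{(n)}\to0$ gives $\cI g^{(n)}\to0$. The same argument produces a nonzero multiple of $\rho$ with zero integral, which is impossible.

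\emph{Escape times.} Under $\eta$ the probability of $\tau=n$ is $\psi_n=2\int_{a_n}^{a_{n-1}}\eta$. By Eq.~(\ref{an}),
\begin{equation}
\psi_n=An^{-1-\alpha}+e_n,\qquad A=2\alpha\eta(0)(2^{-z}\alpha)^\alpha,\qquad |e_n|\le Cn^{-1-\alpha-\beta}\ln(n+1).
\label{psin}
\end{equation}
To expand the Laplace transform uniformly near $\alpha=1$ we use the $q$-logarithm of $1/s$ with $q=\alpha$,
\[
\ell(s)=\frac{s^{\alpha-1}-1}{1-\alpha}=-\int_1^sy^{\alpha-2}dy,\qquad H(s)=s\,\ell(s),\qquad H'=\alpha\ell-1 .
\]
At $\alpha=1$ this means $\ell(s)=-\ln s$. For $\re s\ge0$, integration along a radius and an arc gives
\begin{equation}
|\ell(s)|\le C|s|^{\beta-1}\ln\frac e{|s|}\quad(|s|\le1),\qquad
|\ell(s)|\le C|s|^{\alpha-\beta}\ln(e|s|)\quad(|s|\ge1).
\label{ell}
\end{equation}
Put $K=A\Gamma(2-\alpha)/\alpha$, so that $c\le K\le C$. With $\zeta$ the Riemann zeta function, put
\begin{equation}
b=\frac1{1-\alpha}+\frac{A\zeta(\alpha)+\sum_nne_n}{K}\quad(z<3),\qquad b=\frac1{1-\alpha}\quad(z\ge3).
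\label{b}
\end{equation}
The poles at $\alpha=1$ cancel, and $b$ is bounded on $J$; at $z=2$ its value is $1+\sum_nne_n/A$. Define $\delta(s)$ by
\begin{equation}
\Phi(s)\equiv\sum_n\psi_n(1-e^{-ns})=Ks\,[\ell(s)+b]+\delta(s).
\label{Phi}
\end{equation}
Then for $\re s>0$ and $|s|\le1/2$,
\begin{equation}
|\delta(s)|\le C|s|^{2\beta}\ln^2\frac1{|s|},\qquad\mbox{and}\qquad
\delta'(s)\lesssim t^{1-\beta}|s|^\beta\quad\mbox{if }\re s=1/t .
\label{delta}
\end{equation}
To see this, use the expansion of the polylogarithm \cite{DLMF}, valid for $|s|<2\pi$ and extended to $\alpha=1$ by continuity:
\[
\sum_n\frac{1-e^{-ns}}{n^{1+\alpha}}=\frac{\Gamma(2-\alpha)}{\alpha(1-\alpha)}s^\alpha+\zeta(\alpha)s-\sum_{l\ge2}\zeta(1+\alpha-l)\frac{(-s)^l}{l!}.
\]
The last series is $O(s^2)$ with derivative $O(s)$. For $z<3$ the rest of $\delta$ is $\sum_ne_n(1-e^{-ns}-ns)$. It is bounded by $C\sum_n|e_n|\min(n|s|,n^2|s|^2)$, and its derivative by $C\sum_nn|e_n|\min(1,n|s|)\lesssim|s|^{2\beta-1}$. For $z\ge3$ the rest is $A\zeta(\alpha)s+\sum_ne_n(1-e^{-ns})$. It is bounded by $C|s|+C\sum_n|e_n|\min(1,n|s|)$, and its derivative by $C+\sum_nn|e_n|e^{-n/t}\lesssim t^{1-2\alpha}$. In both cases Eq.~(\ref{delta}) follows from Eq.~(\ref{psin}) and $|s|\ge1/t$.

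Finally, there is an $x_*>0$ such that
\begin{equation}
\ell(x)+b\ge c\qquad\mbox{for }0<x\le x_*.
\label{pos}
\end{equation}
Indeed, choose $\alpha_1>1$ with $1/(\alpha_1-1)>1+\sup_J|b|$. Since $\ell(x)$ decreases with $\alpha$ for $x<1$, Eq.~(\ref{pos}) holds for $\alpha\le\alpha_1$. For $\alpha\ge\alpha_1$, letting $s\to0$ in Eq.~(\ref{Phi}) gives $K[\ell(0)+b]=\sum_nn\psi_n\ge1$, and $\ell(x)\to\ell(0)$ uniformly in $\alpha$.

\section{Distribution of Time Averages}

Let an observable take the value $O_j$ in cell $j$, and let brackets denote the average over the $L$ cells. We assume that the $O_j$ are not all equal, and normalize them so that $\av O=0$ and $\max_j|O_j|=1$. If $t_j$ of the points $x_0,\dots,x_{t-1}$ lie in cell $j$, the time average is $\Ob=\sum_jO_jt_j/t$. Up to this normalization, $t^m/t$ is the case of an indicator function.

For $\Lambda>0$ and real $k,\omega$, put $w=1+i\omega$ and $w_j=w-ikO_j$, and define
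\begin{gather}
N=\Lambda+\av{\ell(w_j)},\qquad D=\Lambda w+\av{H(w_j)},\qquad G=N/D,
\label{G}\\
\chi(k)=\frac1{2\pi}\int_{-\infty}^{\infty}e^{w}G\,d\omega,\qquad
W_{\alpha,\Lambda}(y)=\frac12-\frac1\pi\int_0^\infty\im\big[e^{-iky}\chi(k)\big]\frac{dk}k .
\label{W}
\end{gather}
Like an Edgeworth approximation, $W$ is not required to be monotone. Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{There are constants $C$ and $t_0$ such that, for all $z\in J$ and all $t\ge t_0$,}
\begin{equation}
\sup_y\Big|\Pr(\Ob\le y)-W_{\alpha,\Lambda}(y)\Big|\le C\,t^{-\kappa}(\ln t)^C,\qquad
\Lambda=\frac{1-t^{\alpha-1}}{1-\alpha}+b\,t^{\alpha-1}.
\label{main}
\end{equation}
\emph{Here $b$ is given by Eq.~(\ref{b}) and depends on $z$ only. At $z=2$, $\kappa=1$ and $\Lambda=\ln t+b$.}
\medskip

Note that $\Lambda=t^{\alpha-1}[\ell(1/t)+b]$ and that
\begin{equation}
c\le\Lambda\lesssim t^{\alpha-\beta}.
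\label{Lam}
\end{equation}
For $\alpha\ge1$ the lower bound is Eq.~(\ref{pos}). For $\alpha\le1$ we have $\ell(1/t)\ge\ln t\ge2|b|$, so $\Lambda\ge\frac12\int_{1/t}^1y^{-\alpha}dy$.

The proof has three steps. We estimate $\chi$, compare it with the characteristic function of $\Ob$, and then pass to distribution functions.

\emph{Estimates for $\chi$.} In this step $\Lambda\ge c$ is arbitrary and primes denote $\partial/\partial w$. Let $r=\max_j|w_j|$. Since $\av{w_j}=w$ and $O$ is not constant, $c(|w|+|k|)\le r\le|w|+|k|$.

For $0\le\phi<\pi/2$ we have $\re H(1+i\tan\phi)=[\cos(\alpha\phi)\cos^{-\alpha}\phi-1]/(1-\alpha)$. This vanishes at $\phi=0$, and its derivative is
\[
\frac{\alpha}{\cos^{\alpha+1}\phi}\,\frac{\sin[(1-\alpha)\phi]}{1-\alpha}\ \ge\ \frac2\pi\,\frac{\alpha\sin\phi}{\cos^{\alpha+1}\phi}.
\]
Hence $\re H(w_j)\ge(2/\pi)(|w_j|^\alpha-1)$, and $\re D\ge c(\Lambda+r^\alpha)$. Next put $\lambda=\Lambda+\ell(r)$. The identity $\ell(ry)=\ell(r)+r^{\alpha-1}\ell(y)$ gives
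\begin{equation}
\begin{aligned}
N&=\lambda+r^{\alpha-1}\av{\ell(w_j/r)},&\qquad N'&=-\av{w_j^{\alpha-2}},\\
D&=\lambda w+r^\alpha\av{H(w_j/r)},& D'&=\lambda+r^{\alpha-1}\av{H'(w_j/r)}.
\end{aligned}
\label{scal}
\end{equation}
By Eq.~(\ref{ell}), $|H(w_j/r)|\le C$. Thus $|\lambda||w|\le|D|+Cr^\alpha$, and altogether
\begin{equation}
|D|\ge c\,(\Lambda+r^\alpha+|\lambda||w|).
\label{Dlow}
\end{equation}

Suppose that $|w|\ge2|k|$. Then $|w_j|/r\ge1/3$, so $|N|+|D'|\le C|D|/|w|$ and $|N'|\le C|D|/|w|^2$. Moreover
\begin{equation}
G-\frac1w=\frac{ik\av{O_j\ell(w_j)}}{wD},
\label{G1}
\end{equation}
and $|\av{O_j\ell(w_j)}|\le C|k||w|^{\alpha-2}$ because $\av O=0$. Therefore
\begin{equation}
|G'|\le C|w|^{-2},\qquad |G-1/w|\le Ck^2|w|^{-3}\qquad(|w|\ge2|k|).
\label{far}
\end{equation}
So the improper integral defining $\chi$ converges, $\chi$ is continuous, and
\begin{equation}
\chi(k)=-\frac1{2\pi}\int e^wG'\,d\omega,\qquad |\chi(k)-1|\le Ck^2\quad(|k|\le1/2).
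\label{small}
\end{equation}

Now let $|k|\ge2$. The range $|w|\ge2|k|$ contributes $O(1/|k|)$ to the integral of $G'$. On the remaining range $r$ is comparable to $|k|$, and $|\lambda|\le\lambda_0=C(\Lambda+|k|^{\alpha-\beta}\ln|k|)$. Equations (\ref{ell}), (\ref{scal}) and (\ref{Dlow}) give
\[
\frac{|G'|}{C}\le\frac{\av{|w_j|^{\alpha-2}}}{r^\alpha}+\frac{\lambda^2}{(|\lambda||w|+r^\alpha)^2}+\frac{\av{|w_j|^{2\beta-2}}}{r^{2\beta}}\ln^2|k| .
\]
The first and third terms are at most $Cr^{-\beta}\av{|w_j|^{-1}}\ln^2|k|$. The second increases with $|\lambda|$, so its integral is at most $C\lambda_0|k|^{-\alpha}$. Hence
\begin{equation}
|\chi(k)|\le C\big(\Lambda|k|^{-\alpha}+|k|^{-\beta}\ln^3|k|\big)\qquad(|k|\ge2).
\label{large}
\end{equation}
In particular the integral defining $W$ converges absolutely, and $W$ is continuous.

\emph{The double Laplace transform.} Let $\varphi(k)=\mathrm E\,e^{ik\Ob}$. We show that for some $u_0>0$
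\begin{equation}
\varphi(k)-\chi(k)\lesssim t^{-\kappa}\qquad\mbox{for }|k|\le u_0t .
\label{cf}
\end{equation}
Put $u=k/t$, $s=1/t+i\omega$ and $s_j=s-iuO_j$. In this step primes denote $\partial/\partial s$ at fixed $u$. Write $S_n$ for the sum of the observable over the first $n$ points of the path. Splitting the path into its completed sojourns and a last incomplete one gives the exact formula
\begin{equation}
\widehat G\equiv\sum_{n\ge0}e^{-sn}\,\mathrm E\,e^{iuS_n}=Q\,(1-\cR(\bs))^{-1}f,\qquad
Qg=\sum_j\sum_{n\ge0}e^{-ns_j}\int_{\tau>n}g_j .
\label{exact}
\end{equation}
Let $\Delta_j=\sum_n(1-e^{-ns_j})\cR_{j,n}$ and $\Delta=\sum_j\Delta_j=\cR-\cR(\bs)$. Summing the geometric series in $Q$ gives $Q=\sum_j\cI\Delta_j/(1-e^{-s_j})$. Also $\cI\Delta_j\rho=\Phi(s_j)/L$. From the bound on $\cR_{j,n}$,
\begin{equation}
\|\Delta_j\|\le C|s_j|^\beta\ln\frac e{|s_j|}\quad(|s_j|\le1),\qquad
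\|\Delta_j'\|\le C\sum_nn^{-\alpha}e^{-n/t}\lesssim t^{1-\beta}.
\label{Delta}
\end{equation}

The function to be compared with $\widehat G$ is $G_*=N_*/D_*$, where
\[
N_*=K\av{\ell(s_j)+b},\qquad D_*=K\av{s_j[\ell(s_j)+b]} .
\]
With $w=ts$ we have $N_*=Kt^{1-\alpha}N$ and $D_*=Kt^{-\alpha}D$ for the value of $\Lambda$ in Eq.~(\ref{main}), so $G_*=tG$. Inverting Eq.~(\ref{exact}) and integrating by parts, with no boundary terms since the integrand is periodic, we find
\begin{equation}
\varphi(k)=-\frac1{2\pi t}\int_{-\pi}^{\pi}e^{st}\widehat G'\,d\omega,\qquad
\chi(k)=-\frac1{2\pi t}\int_{-\infty}^\infty e^{st}G_*'\,d\omega .
\label{inv}
\end{equation}
Let $r_0$ be a small constant, to be fixed below, and take $u_0=r_0/8$ and $t\ge8/r_0$. For $r_0/2\le|\omega|\le\pi$ all $s_j$ stay away from $2\pi i\mathbb Z$, and Eqs.~(\ref{res}) and (\ref{Delta}) give $\widehat G'\lesssim t^{1-\beta}$. For $|\omega|\ge r_0/2$, Eq.~(\ref{far}) gives $|G_*'|\le C|s|^{-2}$. These ranges contribute $\lesssim t^{-\beta}\le t^{-\kappa}$ to Eq.~(\ref{inv}).

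There remains $|\omega|\le r_0/2$, where $\bar s=\max_j|s_j|\le r_0$. For $r_0\le x_*$, Eqs.~(\ref{pos}) and (\ref{Dlow}) give
\begin{equation}
|D_*|\ge c\,(|s|+\bar s^\alpha).
\label{Dstar}
\end{equation}
For small $r_0$, Eqs.~(\ref{res}) and (\ref{Delta}) show that $Z=(1-\cR+\Pi+\Delta)^{-1}$ exists, with $\|Z\|\le C$ and $Z'\lesssim t^{1-\beta}$. It satisfies $Z\rho=\rho-Z\Delta\rho$ and $\cI Z=\cI-\cI\Delta Z$. Since $1-\cR(\bs)=Z^{-1}-\Pi$ and $\Pi$ has rank one,
\begin{equation}
\widehat G=QZf+\frac{(Q\rho-QZ\Delta\rho)(1-\cI\Delta Zf)}{\av{\Phi(s_j)}-\cI\Delta Z\Delta\rho}
\equiv QZf+\frac{N_*+N_1}{D_*+D_1}.
\label{rank1}
\end{equation}
The terms containing $Z$ carry the correlations between sojourns and the memory of the initial density. Here $D_1=\av{\delta(s_j)}-\cI\Delta Z\Delta\rho$, so $|D_1|\le C\bar s^{2\beta}\ln^2(1/\bar s)$. Since $2\beta-\alpha\ge c$, we can fix $r_0$ so that $|D_1|\le|D_*|/2$. In the numerator,
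\[
Q\rho-N_*=\av{\frac{\delta(s_j)}{s_j}+\Phi(s_j)\Big(\frac1{1-e^{-s_j}}-\frac1{s_j}\Big)},
\]
and the factor in parentheses is analytic at $s_j=0$.

Put $v=\sum_j|s_j|^{\beta-1}$ and $V=|s|^{-1}+\sum_j|s_j|^{-1}$. Then $v\le\bar s^\beta V$ and $|s_j|^{\beta-1}\le t^{1-\beta}$. Equations (\ref{ell}), (\ref{delta}) and (\ref{Delta}) give
\begin{equation}
\begin{aligned}
Q,\ N_*&\lesssim v, &\qquad Q',\ N_*'&\lesssim t^{1-\beta}V,\\
N_1&\lesssim\bar s^\beta v, & N_1'&\lesssim t^{1-\beta}\bar s^\beta V,\\
D_1&\lesssim\bar s^{2\beta}, & D_1'&\lesssim t^{1-\beta}\bar s^\beta,\qquad D_*'\lesssim t^{1-\beta}.
\end{aligned}
\label{table}
\end{equation}
We differentiate
\[
\widehat G-G_*=QZf+\frac{N_1}{D_*+D_1}-\frac{N_*D_1}{D_*(D_*+D_1)}
\]
and insert Eq.~(\ref{table}). With $\Theta=\bar s^\beta/|D_*|$ the result is
\[
\widehat G'-G_*'\lesssim t^{1-\beta}(1+\Theta^2)\Big(V+\frac v{|D_*|}\Big).
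\]
If $\alpha\le1$, Eq.~(\ref{Dstar}) gives $\Theta\le C$ and $v/|D_*|\le CV$. If $\alpha\ge1$, it gives $\Theta\le C\bar s/(t^{-1}+\bar s^\alpha)\le Ct^{1-1/\alpha}$ and $v/|D_*|\le C/|s|\le CV$. In either case $\widehat G'-G_*'\lesssim t^{1-\kappa}V$. As $\int_{-\pi}^\pi V\,d\omega\le C\ln t$, Eq.~(\ref{inv}) proves Eq.~(\ref{cf}).

\emph{Distribution functions.} We use the smoothing inequality of Prawitz \cite{Prawitz}, in the form given in \cite{BG}. For any random variable $X$ with characteristic function $\varphi$, any $y$ and any $T>0$,
\[
\Big|\Pr(X\le y)-\frac12+\frac1\pi\int_0^T\im\big[e^{-iky}\varphi(k)\big]\frac{dk}k\Big|\le\frac CT\int_0^T|\varphi(k)|\,dk,
\]
with an absolute constant $C$. Taking $T=u_0t$, the left side of Eq.~(\ref{main}) is at most a constant times
\[
\int_0^T|\varphi-\chi|\frac{dk}k+\int_T^\infty|\chi|\frac{dk}k+\frac1T\int_0^T|\varphi|\,dk .
\]
In the first integral, the range $k\le1/t$ contributes $O(1/t)$ by $|\varphi-1|\le k$ and Eq.~(\ref{small}). The rest is $\lesssim t^{-\kappa}$ by Eq.~(\ref{cf}). The second integral is $\lesssim t^{-\beta}$ by Eqs.~(\ref{Lam}) and (\ref{large}). In the third, Eqs.~(\ref{large}) and (\ref{cf}) and $|\varphi|\le1$ give
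\[
\varphi\lesssim t^{-\kappa}+\min(1,k^{-\beta})+\min(1,\Lambda k^{-\alpha}).
\]
For $\alpha\le1$ the average of this over $[0,T]$ is $\lesssim t^{-\alpha}$. For $\alpha\ge1$ we bound the last term by $\min(1,\Lambda^{1/\alpha}/k)$, whose average is $\lesssim t^{-1/\alpha}\le t^{-\kappa}$. This completes the proof of Eq.~(\ref{main}).

For $z\ge2$ the exponent $\kappa=\alpha$ cannot be improved. If $f_j(0)>0$ for some $j$, the particle never leaves cell $j$ during the measurement with probability at least $\int_{|x|<a_t}f_j\ge ct^{-\alpha}$. The distribution of $\Ob$ then has an atom of this size, and no continuous function approximates it to better than order $t^{-\alpha}$.

\section{The Transition}

Equation (\ref{main}) reduces the dependence on time to the flow of one parameter,
\begin{equation}
\frac{d\Lambda^{-1}}{d\ln t}=(1-\alpha)\Lambda^{-1}-\Lambda^{-2}.
\label{flow}
\end{equation}
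The map enters only through $\alpha$ and the integration constant $b$. The fixed points $\Lambda^{-1}=0$ and $\Lambda^{-1}=1-\alpha$ exchange stability at $z=2$. We now show that the first describes the ergodic phase and the second Lamperti's law.

\emph{Near the ergodic fixed point.} Let $\varepsilon=\Lambda^{-1/\alpha}$. Let $S_\alpha$ be the stable distribution function with characteristic function $\exp[-\av{H(-ikO_j)}]$. Then, uniformly for $z\in J$,
\begin{equation}
\sup_y\big|\Pr(\Ob\le\varepsilon y)-S_\alpha(y)\big|\le C\varepsilon\ln^C(2+\Lambda)+Ct^{-\kappa}(\ln t)^C .
\label{stable}
\end{equation}

To prove this we may assume that $\Lambda$ is large. In this proof $\lesssim$ allows powers of $\ln\Lambda$ in place of $\ln t$, and primes denote $\partial/\partial w$. If $\alpha<1$ then $1-\alpha\le C/\Lambda$ by Eq.~(\ref{main}). In that case $\alpha\ge2/3$, $\varepsilon$ is comparable to $1/\Lambda$, and $r^{\alpha-1}$ is comparable to $1$ for $1\le r\le\Lambda^4$.

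Put $\gamma=\av{H(-ikO_j)}/\Lambda$. Since $\av O=0$, $\gamma$ is homogeneous of degree $\alpha$ in $k>0$, so $e^{-\gamma}$ is the characteristic function of $S_\alpha(y/\varepsilon)$. Also $c|k|^\alpha/\Lambda\le\re\gamma\le|\gamma|\le C|k|^\alpha/\Lambda$. Hence $U_0=w+\gamma$ satisfies $|U_0|\ge c|w|$, and $e^{-\gamma}=(2\pi)^{-1}\int e^wU_0^{-2}d\omega$.

Let $|k|\le\Lambda^3$ and $|\omega|\le2\Lambda^3$, and put $U=D/\Lambda$ and $\sigma=r^{\alpha-1}/\Lambda$. Equation (\ref{ell}) gives
\[
\frac N\Lambda-1\lesssim\sigma,\qquad\frac{D'}\Lambda-1\lesssim\sigma,\qquad\frac{N'}\Lambda\lesssim\sigma\av{|w_j|^{-1}},\qquad U-U_0\lesssim\sigma|w| .
\]
The last bound comes from integrating $H'$ along the segment from $-ikO_j$ to $w_j$; the singularity of $H'$ at $0$ is integrable. From $H(w_j)\lesssim r^\alpha$ and Eq.~(\ref{Dlow}) we also have
\[
|w|\lesssim|U|,\qquad \frac\sigma{|U|}\le\frac{Cr^{\alpha-1}}{\Lambda+r^\alpha}\le C\min\big(\varepsilon,|w|^{-1}\big).
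\]
Therefore
\[
G'+\frac1{U_0^2}=\frac{N'}D-\frac{ND'/\Lambda^2-1}{U^2}-\Big(\frac1{U^2}-\frac1{U_0^2}\Big)\lesssim\varepsilon\Big(\frac1{|w|}+\av{\frac1{|w_j|}}\Big).
\]
The range $|\omega|\ge2\Lambda^3$ contributes $O(\Lambda^{-3})$ by Eq.~(\ref{far}). So $\chi-e^{-\gamma}\lesssim\varepsilon$ for $|k|\le\Lambda^3$. In $\int_0^\infty|\chi-e^{-\gamma}|dk/k$, the ranges $k\le1/\Lambda$ and $k\ge\Lambda^3$ contribute $O(1/\Lambda)$ by Eqs.~(\ref{small}) and (\ref{large}). The whole integral is thus $\lesssim\varepsilon$. It bounds $|W_{\alpha,\Lambda}(y)-S_\alpha(y/\varepsilon)|$, and Eq.~(\ref{stable}) follows from Eq.~(\ref{main}).

For fixed $z<2$, $\varepsilon$ is of order $t^{1/\alpha-1}$, and Eq.~(\ref{stable}) supplies a rate for a limit law of the kind found in \cite{GL,SB,Gouezel}.

\emph{The critical point.} At $z=2$,
\[
\av{H(-ikO_j)}=\frac\pi2|k|\av{|O|}+ik\av{O\ln|O|}.
\]
The term in $k\ln|k|$, which would make the law skew, cancels because $\av O=0$. So for every observable $S_1$ is a Cauchy law, with width $\frac\pi2\av{|O|}$ and center $-\av{O\ln|O|}$. For the occupation fraction, with $p=m/L$, Eq.~(\ref{stable}) becomes
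\begin{equation}
\Pr\Big(\frac{t^m}t-p\le\frac y{\ln t}\Big)=\frac12+\frac1\pi\arctan\frac{y-p(1-p)\ln R}{\pi p(1-p)}+O\Big(\frac{(\ln\ln t)^C}{\ln t}\Big),
\label{cauchy}
\end{equation}
uniformly in $y$. The supremum of the error is at least $c/\ln t$, because the Cauchy law puts that much weight outside $0\le t^m/t\le1$. By Eq.~(\ref{main}), every logarithmic correction to Eq.~(\ref{cauchy}) is contained in $W_{1,\ln t+b}$, which is accurate to $t^{-1}(\ln t)^C$.

Since Eq.~(\ref{stable}) is uniform and $S_\alpha\to S_1$ as $\alpha\to1$, we may also let $z$ depend on $t$. If $(z-2)\ln t\to\vartheta\in\mathbb R$, then $\Lambda/\ln t\to(1-e^{-\vartheta})/\vartheta$ and $\varepsilon\Lambda\to1$. Hence, in distribution,
\begin{equation}
\Big(\frac{t^m}t-p\Big)\ln t\ \longrightarrow\ \frac{\vartheta}{1-e^{-\vartheta}}\;p(1-p)\,\big(\ln R+\pi\,\mathcal C\big),
\label{window}
\end{equation}
where $\mathcal C$ is a standard Cauchy variable and the prefactor is $1$ at $\vartheta=0$.

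Fluctuations of order one also decay slowly. If $z\to2$ and $t\to\infty$ in any manner, then $\Lambda\to\infty$ and
\begin{equation}
\Lambda\Pr(\Ob>y)\longrightarrow\frac{\av{\max(O-y,0)}}y\qquad(y>0).
\label{tail}
\end{equation}
Indeed, for fixed $k$, Eqs.~(\ref{Lam}) and (\ref{cf}) give $\Lambda(\varphi-\chi)\to0$. In Eq.~(\ref{G1}) we have $\Lambda/D\to1/w$ and $|\Lambda/D|\le C$. By dominated convergence,
\[
\Lambda[\varphi(k)-1]\to\frac1{2\pi}\int e^w\,\frac{\av{-ikO\ln(1-ikO/w)}}{w^2}\,d\omega
=\av{\int_0^1\big(e^{ikOx}-1-ikOx\big)\frac{dx}{x^2}} .
\]
The equality follows by moving the contour to $\re w>|k|$ and expanding in $k$; both sides equal $\sum_{n\ge1}\av{(ikO)^{n+1}}/[n\,(n+1)!]$. The left side is the exponent of a compound Poisson law whose L\'evy measure is $\Lambda$ times the law of $\Ob$. When infinitely divisible laws converge, their L\'evy measures converge on continuity sets bounded away from $0$ \cite{Sato}. The limiting measure of $(y,\infty)$ is the right side of Eq.~(\ref{tail}). This formula is the critical counterpart of the large fluctuations of ergodic random walks studied in \cite{SB}.

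\emph{The non-ergodic phase.} Fix $z>2$. At $\Lambda=1/(1-\alpha)$, $G$ reduces to
\[
G_0=\av{w_j^{\alpha-1}}\big/D_0,\qquad D_0=\av{w_j^\alpha}.
\]
This equals $\mathrm E\,(w-ikX)^{-1}$, where $X=\sum_jO_j\xi_j/\sum_j\xi_j$ and the $\xi_j$ are independent copies of a one-sided $\alpha$-stable variable \cite{BPY,RB}. So $W$ is the distribution function of $X$, which for $t^m/t$ has the density (\ref{lamperti}). Let $\chi_0$ be the characteristic function of $X$, and put $d_t=\sup_y|\Pr(\Ob\le y)-\Pr(X\le y)|$ and $B=(1-\alpha)b-1$. Then
\begin{equation}
\begin{aligned}
&d_t\le Ct^{-\alpha}(\ln t)^C&&\mbox{if }z\ge3,\mbox{ or if }B=0,\\
&c\,t^{-(1-\alpha)}\le d_t\le C\,t^{-(1-\alpha)}&&\mbox{if }2<z<3\mbox{ and }B\ne0,
\end{aligned}
\label{rate}
\end{equation}
where the constants may now depend on $z$. Since $b$ is bounded, $B\to-1$ as $z\to2$. The second line therefore applies at least on an interval to the right of $z=2$.

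The first line is Eq.~(\ref{main}), because there $\Lambda=1/(1-\alpha)$. For the second put $B_t=Bt^{\alpha-1}$, so that $(1-\alpha)D=D_0+B_tw$ and
\begin{equation}
G-G_0=B_t\,\frac{-ik\av{O_jw_j^{\alpha-1}}}{D_0\,(D_0+B_tw)} .
\label{GG0}
\end{equation}
Both factors in the denominator have modulus at least $cr^\alpha$. For $|k|\le t$ and $|\omega|\le2t$ we have $|B_t|\le C|w_j|^{\alpha-1}$, and so $|G'-G_0'|\le C|B_tk|\,r^{-2\alpha}\av{|w_j|^{\alpha-2}}$. With Eq.~(\ref{far}) for larger $\omega$, this gives
\[
|\chi-\chi_0|\le C|B_tk|(1+|k|)^{-2\alpha}+C/t\qquad(|k|\le t).
\]
We integrate against $dk/k$ over $[1/t,t]$, using $\alpha>1/2$. The other values of $k$ contribute $\lesssim t^{-\alpha}$ by Eqs.~(\ref{small}) and (\ref{large}). With Eq.~(\ref{main}) this proves the upper bound.

For the lower bound fix $0<k\le1/2$. The fraction in Eq.~(\ref{GG0}) is then at most $Ck^2|w|^{-2-\alpha}$, so $(\chi-\chi_0)/B_t$ has a limit as $t\to\infty$. As $k\to0$ this limit is asymptotic to $k^2(1-\alpha)\av{O^2}/\Gamma(2+\alpha)$, so it is nonzero for some $k$. For this $k$, Eq.~(\ref{cf}) gives $|\varphi-\chi_0|\ge ct^{\alpha-1}$. Since $\Ob$ and $X$ both lie in $[-1,1]$, we also have $|\varphi-\chi_0|\le2kd_t$. This proves Eq.~(\ref{rate}).

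\section{Conclusion}

The transition to weak ergodicity breaking in the Geisel--Thomae map has been characterized as follows.
(i) For $z>3/2$, time averages at finite $t$ follow the two-parameter law (\ref{main}), with an error $t^{-\kappa}$ up to logarithms, uniformly through $z=2$. The exponent is optimal for $z\ge2$.
(ii) The transition is an exchange of stability between the two fixed points of the flow (\ref{flow}).
(iii) At $z=2$ and in the window $|z-2|\sim1/\ln t$, occupation fractions obey the Cauchy laws (\ref{cauchy}) and (\ref{window}). Deviations of order one have probability of order $1/\ln t$.
(iv) For $z>2$, Lamperti's law is approached at the rate (\ref{rate}), which becomes arbitrarily slow near the transition, while the error in (i) stays close to $1/t$.

These results concern distribution functions, a fixed number of cells, and observables that are constant on cells. We have not optimized the power of the logarithm, and we do not claim that $\kappa$ is optimal for $z<2$. The constant $b$ involves the injection density and is not known to us in closed form, but it does not enter the limit laws (\ref{cauchy}) and (\ref{window}).

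\end{document}
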